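\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cP}{\mathcal{P}}

\title{Weighted Independent Set of Unit Intervals in Turnstile Streams:\\
A Proof Using Only Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating $\beta$, the largest total weight of
pairwise disjoint intervals, when weighted unit-length intervals are inserted
and deleted in a one-pass stream. The main theorem of Bakshi, Chepurko and
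Woodruff gives a $(2+\epsilon)$-approximation to $\beta$ in
$\poly(\log(n)/\epsilon)$ space. Its proof combines $\ell_0$-estimation, sparse
recovery, a preliminary approximation and a case analysis of weight classes.

We prove the same theorem from scratch in about a page. Our algorithm counts
the intervals whose scaled weight is at least a hash of their position, and
then looks only at which counts are zero. The analysis uses two terms of
inclusion--exclusion and Chebyshev's inequality, and invokes no other streaming
algorithm. The same argument recovers their
$(8\sqrt3/\pi+\epsilon)$-approximation for unit-radius disks.
\end{abstract}

\section{Introduction}

Weighted Maximum Independent Set (\textsf{WMIS}) asks for a heaviest collection
of mutually compatible objects. When the objects are intervals and compatible
means disjoint, this is the task of choosing the most valuable jobs that one
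machine can run. Dynamic programming solves it exactly, provided that all the
intervals fit in memory.

\textbf{Streaming Model.}
A turnstile algorithm sees $n$ insertions and deletions once, and has far too
little memory to record them. It must then estimate the optimal weight $\beta$
for the objects that remain. Bakshi, Chepurko and Woodruff \cite{BCW20} settled
the approximation ratio for unit intervals: $2+\epsilon$ is attainable in
$\poly(\log(n)/\epsilon)$ space, while $2-\epsilon$ needs $\Omega(n)$ space.
Their lower bound is a short reduction from Augmented Indexing, and we do not
revisit it. Their main theorem is the upper bound, whose proof is much more
involved.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Ingredient & \cite[Theorem A.1]{BCW20} & Theorem \ref{thm:main}\\ \hline
Imported sketches & $\ell_0$-estimation, sparse recovery & none\\ \hline
Preliminary estimate of $\beta$ & a $(9+\epsilon)$-approximation & none\\ \hline
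Treatment of weights & classes, contributing or not & one comparison\\ \hline
Concentration & Chernoff and Hoeffding bounds & Chebyshev's inequality\\ \hline
\end{tabular}
\caption{What the two proofs for unit intervals use.}
\label{tab}
\end{table}

\subsection{Our Contributions}

The approximation guarantees below are due to \cite{BCW20}. Our contribution is
a simpler algorithm and proof; see Table \ref{tab}.
\begin{enumerate}
\item \textbf{Unit-length Intervals.} For polynomially bounded weights, we
obtain an estimate $Y$ with $\frac{\beta}{2(1+\epsilon)}\le Y\le\beta$ with
probability at least $99/100$. The space is
$O(\epsilon^{-4}\log^3(n/\epsilon))$ bits, including the random seeds.
Appendix \ref{sec:intervals} contains the entire proof.
\item \textbf{Unit-radius Disks.} By changing the definition of a grid cell, we
obtain a $(8\sqrt3/\pi+\epsilon)$-approximation for weighted unit disks in the
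same space (Appendix \ref{sec:disks}). This extension is not needed for the
main theorem.
\end{enumerate}

\section{Related Work}

Emek, Halld\'orsson and Ros\'en \cite{EHR12} studied interval selection in
insertion-only streams, and Cabello and P\'erez-Lantero \cite{CP17} showed how
to estimate the unweighted optimum there in polylogarithmic space. After
\cite{BCW20}, Dark, Diddapur and Konrad \cite{DDK23} gave a
$(2+\epsilon)$-approximation for weighted unit intervals with deletions. Their
algorithm outputs the intervals themselves, so its space grows with the
solution. Chan and Yu \cite{CY25} treat rectangles and fat objects, with larger
approximation factors and space. We have not found a published simplification
of the main theorem of \cite{BCW20}.

We keep the geometric observations of \cite{BCW20}. For intervals, these lead
to a sum of cell-wise maxima, which Cormode and Muthukrishnan \cite{CM03} call
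the max-dominance norm. That norm is known to reduce to counting distinct
elements \cite{CM03,PT07}: replace an item of integer weight $w$ in cell $c$ by
$(c,1),\dots,(c,w)$. One can therefore also derive the theorem by citing an
$\ell_0$-estimator \cite{KNW10} or a turnstile algorithm for the volume of a
union \cite{TW12,BBCW26}. Such a derivation leaves all of the algorithmic and
probabilistic work inside the cited result. Our proof includes that work, and
needs no reduction from the weighted to the unweighted case.

The tools we combine are standard. Bar-Yossef et al.\ \cite{BJKST02} count
distinct elements by estimating the probability that a hashed sample is
non-empty, and it is folklore that a counter can test emptiness under
deletions. Bounding this probability by two terms of inclusion--exclusion, for
a pairwise independent hash, is familiar from the set-size protocol of
Goldwasser and Sipser \cite{GS86}. Comparing a weight with a uniform random
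number underlies priority sampling \cite{DLT07}. Sharing that number among
items with the same key, so that only the heaviest matters, is the idea behind
the insertion-only sketches of Stoev and Taqqu \cite{ST10} and Cohen
\cite{Coh17}.

\section{Notation and Problem Definitions}
\label{sec:notation}

We write $[k]=\{1,\dots,k\}$. An object $D$ is an interval of length $1$ or, in
Appendix \ref{sec:disks}, a disk of radius $1$. It is given by its center
$d(D)$ and its weight $w(D)$.

\begin{definition}[Turnstile Stream]
A turnstile stream consists of at most $n$ updates. Each one specifies an
object and either inserts it or deletes a copy that is currently present. We
write $\cP$ for the multiset of objects present at the end.
\end{definition}

\begin{definition}[Weighted Maximum Independent Set]
We write $\beta$ for the largest total weight of pairwise disjoint objects in
$\cP$, and $\OPT$ for a fixed collection attaining it. If all weights are $1$,
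then $\beta$ is the size $\alpha$ of a maximum independent set.
\end{definition}

This is the model of \cite{BCW20}. After translating the objects and scaling
the weights, we take center coordinates in $[0,U)$ and weights in $[1,W]$, for
known integers $U,W\le\poly(n)$. Neither centers nor weights need be integers.
The usual bound on coordinates is implicit in \cite{BCW20}, where the sketched
vectors are indexed by grid cells. For arbitrary $U$ and $W$, our results hold
with $\log(nUW/\epsilon)$ in place of $\log(n/\epsilon)$.

\section{Technical Overview}

We outline the ideas here and give the formal statements and proofs in the
appendix.

\subsection{Unit-length Intervals}

\begin{theorem}[Theorem \ref{thm:main}, informal]
One pass over a turnstile stream and $\poly(\log(n)/\epsilon)$ space suffice to
$(2+\epsilon)$-approximate \textsf{WMIS} of unit intervals with probability
$99/100$.
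\end{theorem}

Cut the line into unit cells, and let $m(c)$ be the largest weight of an
interval centered in cell $c$. Then $\sum_c m(c)$ lies between $\beta$ and
$2\beta$. The obstacle is that a maximum is hard to maintain when the interval
attaining it may be deleted.

\textbf{One counter.}
We never learn any $m(c)$. Instead, we hash each cell to a value $h(c)\in[p]$,
fix a scale $s$, and count the intervals whose weight is at least $h(c)/s$,
where $c$ is the interval's cell. An interval gets the same verdict when it is
deleted as when it was inserted, so the count is exact. Cell $c$ contributes to
it precisely when $h(c)\le s\,m(c)$, however many lighter intervals it holds.
Thus the probability $q_s$ of a non-zero count is at most
$\frac sp\sum_c m(c)$. When this bound is small it is nearly attained, because
two cells rarely contribute at once.

\textbf{Choosing the scale.}
The quantity $\frac{p}{2s}q_s$ is at most $\beta$ at \emph{every} scale, and is
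at least about $\beta/2$ at \emph{some} scale. Hence there is no need to find
the right scale. We estimate each $q_s$ from below by repetition and output the
largest of the resulting values.

\subsection{Unit-Radius Disks}

\begin{theorem}[Theorem \ref{thm:disks}, informal]
In the same space, one can $(8\sqrt3/\pi+\epsilon)$-approximate \textsf{WMIS}
of unit disks with probability $99/100$.
\end{theorem}

Here the cells are the circles in one of the four classes of the hexagonal
packing used in \cite{BCW20}. They cover a $\pi/(8\sqrt3)$ fraction of the
plane. Each repetition shifts them independently, so the shift needs no
concentration argument of its own.

\begin{thebibliography}{BBCW26}
\small

\bibitem[BBCW26]{BBCW26}
S.~Bhore, K.~Bringmann, T.~M.~Chan and Y.~Wang.
Dynamic and streaming algorithms for union volume estimation.
arXiv:2602.16306, 2026.

\bibitem[BCW20]{BCW20}
A.~Bakshi, N.~Chepurko and D.~P.~Woodruff.
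Weighted maximum independent set of geometric objects in turnstile streams.
In \emph{APPROX/RANDOM}, 2020. Theorem numbers refer to arXiv:1902.10328.

\bibitem[BJK+02]{BJKST02}
Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar, D.~Sivakumar and L.~Trevisan.
Counting distinct elements in a data stream. In \emph{RANDOM}, 2002.

\bibitem[CM03]{CM03}
G.~Cormode and S.~Muthukrishnan.
Estimating dominance norms of multiple data streams. In \emph{ESA}, 2003.

\bibitem[Coh17]{Coh17}
E.~Cohen.
HyperLogLog hyper extended: sketches for concave sublinear frequency
statistics. In \emph{KDD}, 2017. arXiv:1607.06517.

\bibitem[CP17]{CP17}
S.~Cabello and P.~P\'erez-Lantero.
Interval selection in the streaming model.
\emph{Theoretical Computer Science}, 2017. arXiv:1501.02285.

\bibitem[CY25]{CY25}
T.~M.~Chan and Y.~Yu.
Dynamic streaming algorithms for geometric independent set.
In \emph{WADS}, 2025.

\bibitem[DDK23]{DDK23}
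J.~Dark, A.~Diddapur and C.~Konrad.
Interval selection in data streams: weighted intervals and the
insertion-deletion setting. In \emph{FSTTCS}, 2023.

\bibitem[DLT07]{DLT07}
N.~Duffield, C.~Lund and M.~Thorup.
Priority sampling for estimation of arbitrary subset sums.
\emph{Journal of the ACM}, 54(6), 2007.

\bibitem[EHR12]{EHR12}
Y.~Emek, M.~M.~Halld\'orsson and A.~Ros\'en.
Space-constrained interval selection. In \emph{ICALP}, 2012. arXiv:1202.4326.

\bibitem[GS86]{GS86}
S.~Goldwasser and M.~Sipser.
Private coins versus public coins in interactive proof systems.
In \emph{STOC}, 1986.

\bibitem[KNW10]{KNW10}
D.~M.~Kane, J.~Nelson and D.~P.~Woodruff.
An optimal algorithm for the distinct elements problem. In \emph{PODS}, 2010.

\bibitem[PT07]{PT07}
A.~Pavan and S.~Tirthapura.
Range-efficient counting of distinct elements in a massive data stream.
\emph{SIAM Journal on Computing}, 37(2):359--379, 2007.

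\bibitem[ST10]{ST10}
S.~A.~Stoev and M.~S.~Taqqu.
Max-stable sketches: estimation of $L_p$-norms, dominance norms and point
queries for non-negative signals. arXiv:1005.4344, 2010.

\bibitem[TW12]{TW12}
S.~Tirthapura and D.~P.~Woodruff.
Rectangle-efficient aggregation in spatial data streams. In \emph{PODS}, 2012.

\end{thebibliography}

\appendix
\newpage
\noindent{\Huge\textbf{Appendix}}

\section{Weighted Unit Intervals in Turnstile Streams}
\label{sec:intervals}

This section proves the main theorem of \cite{BCW20} (their Theorem A.1), with
an explicit space bound.

\begin{theorem}
\label{thm:main}
Given $\epsilon\in(0,1/2)$ and a turnstile stream of unit intervals with
polynomially bounded weights, Algorithm 1 makes one pass and returns an
estimate $Y$ such that:
\begin{enumerate}
\item $\frac{\beta}{2(1+\epsilon)}\le Y\le\beta$ with probability at least
$99/100$.
\item The algorithm stores $O(\epsilon^{-4}\log^3(n/\epsilon))$ bits.
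\end{enumerate}
\end{theorem}

The \emph{cell} of an interval $D$ is
$c(D)=\lfloor d(D)\rfloor\in\{0,\dots,U-1\}$. Two intervals in the same cell
have centers less than $1$ apart, so they intersect. Two intervals whose cells
differ by at least $2$ have centers more than $1$ apart, so they are disjoint.

\begin{mdframed}[frametitle={Algorithm 1: Threshold Counters.},
frametitlerule=true,nobreak=true]
\textbf{Input:} A turnstile stream of weighted unit intervals, and
$\epsilon\in(0,1/2)$.
\begin{enumerate}
\item Let $\delta=1/\lceil 6/\epsilon\rceil$, let $p$ be the least prime with
$p\ge nUW/\delta^2$, let $S=\{1,2,4,\dots\}$ be the set of powers of two below
$p$, and let $k=25|S|/\delta^4$.
\item For each $i\in[k]$, draw $a_i,b_i\in\mathbb{Z}_p$ uniformly and
independently. Define $h_i(c)\in[p]$ by $h_i(c)\equiv a_ic+b_i\pmod p$.
\item For each $i\in[k]$ and $s\in S$, keep a counter $C_{i,s}$, initially $0$.
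When $D$ is inserted (deleted), add $1$ to (subtract $1$ from) each $C_{i,s}$
for which
\[
h_i(c(D))\le s\cdot w(D).
\]
\item At the end, let $f_s$ be the fraction of $i\in[k]$ with $C_{i,s}\ne0$.
\end{enumerate}
\textbf{Output:} $Y=\max_{s\in S}\frac{p}{2s}\,(f_s-\delta^2)$, or $Y=0$ if
this is negative.
\end{mdframed}

For distinct cells $c,c'$, the map $(a,b)\mapsto(ac+b,ac'+b)$ is a bijection of
$\mathbb{Z}_p^2$, since $0<|c-c'|<p$. Hence the values of each $h_i$ on the
cells are uniform in $[p]$ and pairwise independent. Let $q_s$ be the
probability that $C_{i,s}\neq0$ at the end of the stream, which is the same for
all $i$, and let $\mu_s=s\beta/p$.

\begin{lemma}
\label{lem:counter}
For every $s\in S$ we have $q_s\le2\mu_s$. If $\mu_s\le1$, then also
$q_s\ge\mu_s-\mu_s^2/2-\delta^2$.
\end{lemma}

\begin{proof}
Fix $i$, and say that $D$ \emph{passes} if $h_i(c(D))\le s\,w(D)$. Each
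deletion cancels the matching insertion, so $C_{i,s}$ ends as the number of
passing intervals in $\cP$.

For the upper bound, let $m(c)$ be the largest weight of an interval of $\cP$
in a non-empty cell $c$. Taking a heaviest interval from each non-empty even
cell gives an independent set, and likewise for the odd cells. Hence
$\sum_c m(c)\le2\beta$. Cell $c$ holds a passing interval exactly when
$h_i(c)\le s\,m(c)$, which has probability at most $s\,m(c)/p$. A union bound
gives $q_s\le2s\beta/p=2\mu_s$.

For the lower bound, let $X$ be the number of passing intervals in $\OPT$. Each
$D\in\OPT$ has $s\,w(D)\le s\beta\le p$, so it passes with probability
$\lfloor s\,w(D)\rfloor/p$. Rounding down loses at most $n/p\le\delta^2$ in
total, so $\mu_s-\delta^2\le\mathbb{E}X\le\mu_s$. The intervals of $\OPT$ lie
in distinct cells and therefore pass pairwise independently, which gives
$\mathbb{E}\binom X2\le(\mathbb{E}X)^2/2$. Finally, $X-\binom X2$ is $0$ when
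$X=0$ and is at most $1$ for every positive integer $X$. Thus
\[
q_s\ \ge\ \Pr[X>0]\ \ge\ \mathbb{E}X-\mathbb{E}\binom X2
\ \ge\ \mu_s-\delta^2-\frac{\mu_s^2}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Bertrand's postulate $p\le2nUW/\delta^2$, so $|S|$ and $\log p$ are
$O(\log(n/\epsilon))$. The algorithm stores $k|S|$ counters with values in
$\{0,\dots,n\}$ and $2k$ residues modulo $p$. This gives the space bound.

If $\cP$ is empty, all counters end at zero and $Y=0=\beta$. So assume
$1\le\beta\le nW$. Each $f_s$ is an average of $k$ independent indicators of
mean $q_s$, and so has variance at most $1/(4k)$. By Chebyshev's inequality and
a union bound, except with probability $|S|/(4k\delta^4)=1/100$,
\begin{equation}
\label{eq:good}
|f_s-q_s|\le\delta^2\qquad\text{for all }s\in S.
\end{equation}
Suppose that \eqref{eq:good} holds. For every $s$, Lemma \ref{lem:counter}
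gives $f_s-\delta^2\le q_s\le2s\beta/p$. Hence $Y\le\beta$.

As $s$ runs through $S$, the value $\mu_s$ starts at $\beta/p\le\delta^2$,
doubles at each step, and ends at $\beta/2\ge1/2$ or more. So some $s\in S$ has
$\delta\le\mu_s\le2\delta\le1$. For this $s$, \eqref{eq:good} and Lemma
\ref{lem:counter} give
\begin{equation}
\label{eq:scale}
f_s-\delta^2\ \ge\ q_s-2\delta^2\ \ge\ \mu_s-\frac{\mu_s^2}{2}-3\delta^2
\ \ge\ (1-4\delta)\mu_s.
\end{equation}
Multiplying by $p/(2s)$ shows that
$Y\ge(1-4\delta)\beta/2\ge(1-2\epsilon/3)\beta/2$. This is at least
$\frac{\beta}{2(1+\epsilon)}$, because
$(1-2\epsilon/3)(1+\epsilon)=1+\epsilon(1-2\epsilon)/3\ge1$.
\end{proof}

\section{Weighted Unit Disks in Turnstile Streams}
\label{sec:disks}

We now run the same counters on disks.

\begin{theorem}
\label{thm:disks}
Given $\epsilon\in(0,1/2)$ and a turnstile stream of unit-radius disks with
polynomially bounded weights, a one-pass algorithm returns an estimate $Y$ such
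that:
\begin{enumerate}
\item $\beta/(8\sqrt3/\pi+\epsilon)\le Y\le\beta$ with probability at least
$99/100$.
\item The algorithm stores $O(\epsilon^{-4}\log^3(n/\epsilon))$ bits.
\end{enumerate}
\end{theorem}

Let $\Lambda$ be the lattice generated by $u=(4,0)$ and $v=(2,2\sqrt3)$. Its
points are at least $4$ apart, and the parallelogram spanned by $u,v$ has area
$8\sqrt3$ and diameter less than $8$. Put $\rho=\pi/(8\sqrt3)$, so that
$2/9<\rho<1/4$. We change Algorithm 1 as follows.
\begin{enumerate}
\item Take $\delta=1/\lceil200/\epsilon\rceil$, and use $p/s$ instead of
$p/(2s)$ in the output.
\item Each repetition $i$ also draws an independent shift $z=\delta(xu+yv)$,
with $(x,y)$ uniform in $\{0,\dots,1/\delta-1\}^2$. It \emph{keeps} a disk $D$
if the interior of $D$ contains $z+\lambda$ for some $\lambda\in\Lambda$. This
$\lambda$ is unique, and is the cell of $D$ in that repetition. The repetition
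ignores all other disks.
\item The possible cells have coordinates of size $O(U)$ in the basis $u,v$.
Number them row by row with non-negative integers below some $U'=O(U^2)$, and
use $U'$ instead of $U$ when choosing $p$.
\end{enumerate}

\begin{lemma}
\label{lem:keep}
A repetition keeps any given disk with probability at least $\rho-4\delta$.
\end{lemma}

\begin{proof}
Let $N$ be the number of points of $\delta\Lambda$ in the interior of the disk.
The $\delta^{-2}$ equally likely translates $z+\Lambda$ partition
$\delta\Lambda$, and each contains at most one of these points. So the disk is
kept with probability $N\delta^2$. Tile the plane by the parallelograms spanned
by $\delta u,\delta v$ at the points of $\delta\Lambda$. The tiles have
diameter less than $8\delta$, so those based at our $N$ points cover the
concentric disk of radius $1-8\delta$. Comparing areas gives
$8\sqrt3\,N\delta^2\ge\pi(1-8\delta)^2$, and hence
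$N\delta^2\ge\rho(1-16\delta)\ge\rho-4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disks}]
Fix a repetition and condition on its shift $z$. Kept disks in different cells
have centers more than $4-2=2$ apart, so they are disjoint. Hence
$\sum_c m(c)\le\beta$, and the counter at scale $s$ is non-zero with
probability at most $\mu_s$. Kept disks in the same cell share a point, so the
kept disks of $\OPT$ lie in distinct cells. Let $\beta_z\le\beta$ be their
total weight. If $\mu_s\le1$, the lower-bound argument of Lemma
\ref{lem:counter}, applied to these disks, shows that the counter is non-zero
with probability at least $s\beta_z/p-\mu_s^2/2-\delta^2$. Averaging over $z$
with Lemma \ref{lem:keep}, we get
\[
q_s\le\mu_s\quad\text{for all }s,\qquad
q_s\ge(\rho-4\delta)\mu_s-\frac{\mu_s^2}{2}-\delta^2\quad\text{if }\mu_s\le1.
\]

The space bound, the case of empty $\cP$, and \eqref{eq:good} follow as before,
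since the repetitions are still independent. Under \eqref{eq:good}, the first
inequality gives $Y\le\beta$. The second, used as in \eqref{eq:scale}, gives
$Y\ge(\rho-8\delta)\beta$. Since $\rho>1/5$ and $1/\rho+\epsilon<5$,
\[
(\rho-8\delta)(1/\rho+\epsilon)\ \ge\ 1+\epsilon/5-40\delta\ \ge\ 1,
\]
and so $Y\ge\beta/(1/\rho+\epsilon)$.
\end{proof}

\end{document}
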